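\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\let\Re\undefined\let\Im\undefined
\DeclareMathOperator{\Re}{Re}\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\ord}{ord}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\OO}{\mathcal O}\newcommand{\Q}{\mathbb Q}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}\newcommand{\fw}{\mathfrak w}\newcommand{\fx}{\mathfrak x}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
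\theoremstyle{remark}\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Minimal Vanishing of Canonical Hecke $L$-Functions]{Minimal Vanishing of Canonical Hecke $L$-Functions over CM Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a totally real field $F$. We prove that, for all CM extensions $E/F$ of large discriminant outside an explicit set of density zero, every canonical Hecke $L$-function of weight one vanishes at the centre to the least order allowed by its root number. If $[E:\Q]\le 6$, this holds for every primitive CM type once the discriminant is large. For induced types it can fail. This extends the analytic form of Gross's conjecture to CM fields, and it determines the Mordell--Weil ranks of the associated abelian varieties when they come from Shimura curves.

The proof combines a first moment formula over subfamilies with a description of the Galois orbits of canonical characters. We also sharpen the error term for the full family, and we raise the nonvanishing exponent to $1/8$ for all CM types and all weights.
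\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross \cite{Gro80} predicted that the ranks of his elliptic $\Q$-curves are as small as their root numbers permit. In analytic terms, a canonical Hecke $L$-function of weight one over an imaginary quadratic field should vanish to order at most one at the centre. This was proved by Rohrlich, Montgomery--Rohrlich and Miller--Yang \cite{Roh80a,MR82,MiY00}; see \cite{LX04} for quadratic twists. These proofs average over the Galois conjugates of the character, which exhaust its twists by class group characters.

Canonical characters exist over CM fields as well \cite{Roh82}. The first moment over the whole family was evaluated by Masri--Yang \cite{MY11} for central values, and recently by L.~Yang \cite{Yan26a} for values and derivatives. Let $D$ be the norm of the relative discriminant, so that the family has $D^{1/2+o(1)}$ members. Theorem C of \cite{Yan26a} gives nonvanishing for $\gg D^{(1-2\vartheta)/12-\eps}$ of them, where $\vartheta\le 7/64$ is an exponent towards the Ramanujan conjecture.

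Our aim is to prove nonvanishing for \emph{all} of them. We do so in weight one, under a condition on the CM type that holds for almost every field and cannot be omitted. We show that a Galois orbit fills a coset of a subgroup of index $O(D^\eps)$, and we evaluate the first moment over every such coset.

\subsection{The First Moment Formula}
Fix a totally real field $F$ of degree $d$. Let $E/F$ be a CM extension with quadratic character $\eta$. We always assume that $D=D_{E/F}$ is large in terms of $F$. Put $\Cl=\Cl_E/\Im(\Cl_F)$ and $h=|\Cl|$. Let $\fd$ be the product of the odd primes of $E$ that ramify over $F$.

Call a unitary Hecke character $\psi$ of $E$ \emph{admissible}, of weight $\ell=2k+1\geq1$ and CM type $\Phi=\{\sigma_1,\dots,\sigma_d\}$, if $\psi|_{\mathbb A_F^\times}=\eta$, its conductor is $\fd\fc$ with $\fc$ prime to $\fd$, and
\begin{equation}\label{psi}
\psi(\alpha\OO_E)=\psi_f(\alpha)\prod_{i=1}^d\Big(\frac{\sigma_i\alpha}{|\sigma_i\alpha|}\Big)^{\ell}
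\end{equation}
for a character $\psi_f$ of $(\OO_E/\fd\fc)^\times$. Put $\ff=\fc\cap F$. All quadratic twists of canonical characters are admissible, and dyadic ramification is allowed. The families of \cite{Yan26a} have the form $\{\psi\rho:\rho\in\widehat{\Cl}\}$, with $\ff$ the conductor of the twist.

Let $W=W(\psi)=\pm1$ be the root number. Then $W(\psi\rho)=W\rho(\fw)$, where $\fw\in\Cl[2]$ is the class of the conductor times the different of $E$. If the conductor is odd, then $\fw=1$. Define
\begin{gather*}
G(s)=\Big((2\pi)^{-d}D_F\sqrt{D\,N(\fd\fc)}\Big)^{s}\,\Gamma(s+k+1)^d,\qquad Q=(\ell+|s|)^dN_F\ff,\\
\mathcal M(s)=L^{(\ff)}(1+2s,\eta)+W\,\frac{G(-s)}{G(s)}\,L^{(\ff)}(1-2s,\eta),
\end{gather*}
where $L^{(\ff)}$ omits the Euler factors at $\ff$. Some exponents improve under the condition
\begin{equation}\label{star}
\text{$\fc$ is odd, $\ff$ is squarefree, and $2\OO_F$ is cube-free.}\tag{$*$}
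\end{equation}
The first two requirements hold in the setting of \cite{Yan26a}.

\begin{thmx}\label{A}
Let $\psi$ be admissible, $|\Re s|\le\delta\le1/8$ and $Q\le D^{1/8}$. For a subgroup $H\subseteq\Cl$ containing $\fw$, write
\[
\frac1{|H^\perp|}\sum_{\rho\in H^\perp}L(1/2+s,\psi\rho)=\mathcal M(s)+\mathcal E_H(s).
\]
\begin{enumerate}
\item[(i)] If $H$ has exponent at most $n$ and $|H|\le D^{1/16}$, then
\[
\mathcal E_H(s)\ll_{F,n,\eps}(DQ)^{2\delta+\eps}\big(|H|\,D^{-1/64}Q^{1/2}+D^{-1/(4n)}\big).
\]
\item[(ii)] If \eqref{star} holds, then for the full family
\[
\mathcal E_{\{1\}}(s)\ll_{F,\eps}(DQ)^{2\delta+\eps}D^{-1/12}Q^{2/3}.
\]
\end{enumerate}
\end{thmx}

\begin{remark}[Comparison of Error Terms]
Theorem B of \cite{Yan26a} concerns $H=\{1\}$; for $F=\Q$ see \cite{Tem10,KMY11}. On $\Re s=0$ its normalized error is $D^{-1/16}(1+k+|s|)^{15d/16}(N_F\ff)^{11/16}$, up to $\eps$-powers. Part (ii) lowers all three exponents. Our main term differs from the one displayed there in its normalization, in the quotient of gamma factors, and in the sign $W$, which also depends on the splitting of $2$. No result of \cite{Yan26a} is used below.
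\end{remark}

\subsection{Minimal Vanishing}
The group $\Gal(\overline\Q/\Q)$ acts by signed permutations on the free abelian group $M$ with basis $e_i=\sigma_i-\overline\sigma_i$. Let $M_\Phi$ be spanned by the conjugates of $e_\Phi=e_1+\dots+e_d$. We call $\Phi$ \emph{regular} if $2^dM\subseteq M_\Phi$. By Lemma \ref{regular}, $\Phi$ is regular in each of the following cases:
\begin{itemize}
\item the part of $D$ prime to $2D_F$ is not a perfect power, and $\Phi$ is arbitrary;
\item $d\le3$ and $\Phi$ is primitive, or $d=4$ and $\Phi$ is nondegenerate.
\end{itemize}
The first case covers all but $O(X^{1/2+\eps})$ of the $\asymp X$ extensions with $D\le X$. Our main result is the following.

\begin{thmx}\label{B}
Let $\eps>0$ and $D\ge D_0(F,\eps)$. Every admissible character $\psi$ of weight one and regular type with $N_F\ff\le D^{1/32-\eps}$ satisfies
\[
\ord_{s=1/2}L(s,\psi)=\frac{1-W(\psi)}2 .
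\]
In particular, this holds for every canonical character of weight one and regular type. The constant $D_0$ is effective for fields $E$ with no imaginary quadratic subfield.

If \eqref{star} holds and some prime $p\nmid 2\,d!\,D_F$ divides $D$ exactly once, then the order of vanishing is as stated for $N_F\ff\le D^{1/10-\eps}$ and $D$ large.
\end{thmx}

\begin{remark}[Necessity of a Condition on the Type]
Let $F$ be multiquadratic, and let $p\equiv3\pmod 8$ be a prime with $p\nmid 3D_F$. A canonical character $\psi_0$ of weight one of $E_0=\Q(\sqrt{-p})$ has root number $(2/p)=-1$, and its newform has level $p^2$ \cite{Gro80}. The character $\psi=\psi_0\circ N_{E/E_0}$ of $E=FE_0$ is canonical. Its $L$-function is the product of the twists of $L(s,\psi_0)$ by the $d$ Dirichlet characters $\nu$ belonging to $F$. Each twist has root number $-\nu(-p^2)=-1$, so $\ord_{s=1/2}L(s,\psi)\ge d$. Thus, when $d=2$, Theorem \ref{B} covers every non-biquadratic field of large discriminant, and its conclusion fails for infinitely many biquadratic fields.
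\end{remark}

In higher weight the Galois orbits are smaller, by a factor governed by $\Cl[\ell]$.

\begin{thmx}\label{C}
Let $\eps>0$, $m\ge1$ and $D\ge D_0(F,m,\eps)$. Let $\psi$ be admissible of weight $\ell$ and regular type, with $W(\psi)=1$. If $\gcd(\ell,h)\le m$ and
\[
|\Cl[\ell]|^2\,\ell^dN_F\ff\le D^{1/32-\eps},
\]
then $L(1/2,\psi)\ne0$.
\end{thmx}

For $F=\Q$ the classical hypothesis is $\gcd(\ell,h)=1$. For fixed $\ell$ and bounded $N_F\ff$, the hypothesis of Theorem \ref{C} is predicted to hold for all large $D$. If $\ell$ is a power of $3$, it holds for a set of fields of density one, since $|\Cl[3]|$ is bounded on average \cite{DW88}.

\subsection{Quantitative Nonvanishing}
With no condition on the type or on the class group, we obtain the exponent $1/8$ in place of $(1-2\vartheta)/12$.

\begin{thmx}\label{D}
Let $\psi$ be admissible, $j=(1-W(\psi))/2$ and $Q_0=\ell^dN_F\ff$. Suppose that $Q_0\le D^{1/32-\eps}$, or that \eqref{star} holds and $Q_0\le D^{1/10}$. Then, for $D\geq D_0(F,\eps)$,
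\[
\#\{\rho\in\widehat{\Cl}:\ L^{(j)}(1/2,\psi\rho)\ne0\}\gg_{F,\eps}D^{1/8-\eps}Q_0^{-5/4}.
\]
\end{thmx}

\subsection{Ranks of Abelian Varieties}
Let $\psi$ have weight one, and let $\mathcal K$ be the CM field generated by the numbers $\psi(\fa)\sqrt{N\fa}$. Let $A_\psi/E$ be the associated abelian variety, of dimension $[\mathcal K:\Q]/2$ and with complex multiplication by $\mathcal K$.

\begin{thmx}\label{E}
Let $\psi$ be as in Theorem \ref{B}. Suppose that $d$ is odd, or that some prime of $F$ of norm $\equiv3\pmod4$ ramifies in $E$. Then
\[
\dim_{\mathcal K}A_\psi(E)\otimes\Q=\frac{1-W(\psi)}2,
\]
and the Tate--Shafarevich group of $A_\psi/E$ is finite.
\end{thmx}

The extra hypothesis provides a Shimura curve. It is not needed in Theorem \ref{B}.

\subsection{Further Remarks}
\begin{remark}[Origins of the Method]
Averaging over Galois conjugates is Rohrlich's method \cite{Roh80a,Roh80b}. The effect of type norms on class groups is familiar from work on Galois orbits of CM points, such as \cite{Tsi12}. Our character sums are treated by Burgess's method, in the form given in \cite[Chapter 12]{IK04}. For prime moduli over $\Q$, sums over generalized arithmetic progressions were bounded in \cite{Cha08,AS25}; here the modulus is composite and the lattice is an ideal of $E$. The absence of small ideals in torsion classes is also the starting point of \cite{EV07}. The factorization used in Lemma \ref{conj} comes from \cite{BDP12,BD20}.
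\end{remark}

\begin{remark}[What Is Not Proved]
We do not remove the torsion hypothesis from Theorem \ref{C}. For derivatives in higher weight, and for primitive types that are not regular, our nonvanishing result is only Theorem \ref{D}. We say nothing about small $D$.
\end{remark}

\subsection{Outline of the Paper}
\begin{itemize}
\item In \S\ref{s2} we reduce the moments to sums over single ideal classes.
\item In \S\ref{s3} we bound these sums for every class, and in \S\ref{s4} we give a stronger bound for ambiguous classes.
\item In \S\ref{s5} we describe the Galois orbits.
\item In \S\ref{s6} we deduce Theorems \ref{A}--\ref{E}.
\end{itemize}

\subsection{Notation}
The absolute norms of $E$ and $F$ are $N$ and $N_F$. We identify $E\otimes\mathbb R$ with $\mathbb C^d$ through $\Phi$, and write $\alpha_i=\sigma_i\alpha$ and $\|\alpha\|=\max|\alpha_i|$. After multiplication by a unit of $F$, any $\alpha\in E^\times$ is \emph{balanced}, that is, $|\alpha_i|\asymp\|\alpha\|$ for all $i$. Note that $N\fd\asymp D$ and $N\fc\asymp(N_F\ff)^2$. We put $K=\ell+|s|$, so that $Q=K^dN_F\ff$.

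Implied constants may depend on $F$ and $\eps$, and $A\lesssim B$ means that $A\ll D^\eps B$ for every $\eps>0$.

\section{Partial $L$-Functions}\label{s2}
\subsection{Lattice Points}
Let $\mathfrak l\subset\mathbb R^d$ be an $\OO_F$-lattice of covolume $\Delta$. Its nonzero points satisfy $\prod|y_i|\gg\Delta$. Hence a box of volume $Z$ with sides parallel to the axes contains $O(1+Z/\Delta)$ points of $\mathfrak l$. If the box is centred at $0$, it contains $O(Z/\Delta)$ nonzero points.

\begin{lemma}\label{lattice}
Let $\fb$ be a fractional ideal of $E$, and let $\beta\in\fb$ be a nonzero element of least norm. Then $\fb\cap F\beta=\fe\beta$ with $N_F\fe\asymp1$. The region $\|\alpha\|^d\le P$ meets
\[
O\big(P\sqrt{N\beta}\,/(N\fb\sqrt D)\big)
\]
nonzero cosets of $\fe\beta$ in $\fb$, and contains $O(1+P/\sqrt{N\beta})$ points of any coset. In particular, it contains $O(P^2/(N\fb\sqrt D))$ points of $\fb\setminus F\beta$.
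\end{lemma}
\begin{proof}
We have $\fe\supseteq\OO_F$. Minkowski's theorem and the minimality of $N\beta$ give $N_F\fe\gg1$. The imaginary parts of the elements of $\beta^{-1}\fb$ therefore form an $\OO_F$-lattice of covolume $\asymp N\fb\sqrt D/N\beta$. The real and imaginary parts of $\alpha/\beta$ lie in a box of volume $O(P/\sqrt{N\beta})$, which gives both counts. For the last assertion we may assume $P\ge\sqrt{N\beta}$, as otherwise there are no nonzero points.
\end{proof}

Taking $\fb=\OO_E$ and balancing, we get
\begin{equation}\label{gap}
N\alpha\gg D\qquad(\alpha\in\OO_E\setminus F).
\end{equation}
In particular $\OO_E^\times=\OO_F^\times$.

\subsection{The Approximate Functional Equation}
Since $\psi$ is trivial on norms from $E$ to $F$, we have $\psi(\overline\fa)=\overline{\psi(\fa)}$. Thus $G(s)L(1/2+s,\psi)=WG(-s)L(1/2-s,\psi)$. For $c\in\Cl_E$ put
\[
I_c(s)=\sum_{\fn\in c}\frac{\psi(\fn)}{N\fn^{1/2+s}}\mathcal V_s(N\fn),\qquad
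\mathcal V_s(y)=\frac1{2\pi i}\int_{(2)}\frac{G(s+u)}{G(s)}y^{-u}e^{u^2}\frac{du}u,
\]
where $\fn$ runs over integral ideals. By \cite[Theorem 5.3]{IK04},
\begin{equation}\label{afe}
L(1/2+s,\psi\rho)=\sum_{c\in\Cl_E}\rho(c)\Big(I_c(s)+W\rho(\fw)\frac{G(-s)}{G(s)}I_c(-s)\Big).
\end{equation}
Averaging over $\rho\in H^\perp$ keeps exactly the $O(|H|)$ classes $c$ that map into $H$.

Stirling's formula gives $G(s+u)/G(s)\ll(DQ)^{\Re u}e^{O(|u|)}$ for bounded $\Re u$ with $\Re(s+u)\ge-1/2$. Hence $y^j\mathcal V_s^{(j)}(y)\ll_{j,A}(1+y/DQ)^{-A}$, and we may truncate smoothly to $N\fn\lesssim DQ$. The factors $N\fn^{\mp\Re s}$ and $G(-s)/G(s)$ in \eqref{afe} then cost together at most $(DQ)^{2\delta+\eps}$.

In each class $c$ fix an integral ideal $\fm_c$ of least norm, so that $N\fm_c\ll\sqrt D$. The integral ideals in $c$ are the $\alpha\fm_c$ with $0\ne\alpha\in\fm_c^{-1}$, and $1$ is an element of least norm in $\fm_c^{-1}$. Call $\alpha\fm_c$ \emph{axial} if $\alpha\in F$. A dyadic partition of unity writes the non-axial part of $I_c(s)$ as a sum of $O(\log D)$ terms $X^{-1/2-\Re s}S_c(X)$, where $1\le X\lesssim DQ$ and
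\begin{equation}\label{Sc}
S_c(X)=\sum_{\fn\in c\text{ non-axial}}\psi(\fn)N\fn^{-i\Im s}\,w(N\fn/X).
\end{equation}
Here $w$ is independent of $c$, is supported in $[1/2,2]$, and satisfies $w^{(j)}\ll_j1$.

\subsection{Axial Ideals}
\begin{lemma}\label{axial}
Every ideal $\fb\OO_E$ with $\fb\subseteq\OO_F$ is axial. The axial ideals in $c$ of norm at most $D^2$ satisfy $\sum N\fn^{-1/2}\lesssim N\fm_c^{-1/2}$. If $H$ is as in Theorem \ref{A}(i), then
\[
\sum N\fn^{-1/2}\lesssim_n D^{-1/(4n)},
\]
where $\fn$ runs over the axial ideals of norm at most $D^2$ that have class in $H$, are prime to $\fd\fc$, and are not of the form $\fb\OO_E$.
\end{lemma}
\begin{proof}
The class $c$ of $\fb\OO_E$ contains $\fb_0\OO_E$, where $\fb_0\subseteq\OO_F$ is equivalent to $\fb$ and has bounded norm. Write $\fm_c=\alpha\fb_0$. Then $N_F(\fb_0)\alpha$ is an integer of bounded norm, so $\alpha\in F$ by \eqref{gap}. This proves the first assertion. The second follows from $N_F(\fm_c^{-1}\cap F)\asymp1$.

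Call an integral ideal $\fa$ \emph{primitive} if $\fa+\overline\fa=\OO_E$. An ideal in the last sum has the form $\fa\fb$, with $\fb\subseteq\OO_F$ and $\fa\ne\OO_E$ primitive. Since $\fa/\overline\fa=\fm_c/\overline\fm_c$, we have $N\fa\le N\fm_c\ll\sqrt D$. The class of $\fa$ lies in $H$. So some power $\fa^r$ with $1\le r\le n$, multiplied by an integral ideal of $F$ of bounded norm, is generated by an element outside $F$. By \eqref{gap}, $N\fa\gg D^{1/n}$.

Let $Z(Y)$ count the primitive ideals of norm at most $Y$ with class in $H$. It suffices to show that $Z(Y)\lesssim Y^{1/4}$ for $D^{1/n}\ll Y\ll\sqrt D$. A class contains at most one primitive axial ideal. By Lemma \ref{lattice} it contains $O(1)$ non-axial ideals of norm $O(\sqrt D)$. Hence $Z(O(\sqrt D))\ll|H|$.

Choose at random one prime from each split pair. For some choice, $\gtrsim Z(Y)$ of the ideals counted by $Z(Y)$ are products of chosen primes. Put $j=\max(1,\lfloor\log D/(2\log Y)\rfloor)\ll n$. A product of $j$ such ideals is primitive, has class in $H$, and has norm $O(\sqrt D)$. The divisor bound gives $Z(Y)^j\lesssim|H|\le D^{1/16}$. Since $j\ge\log D/(4\log Y)$, the claim follows.
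\end{proof}

\section{Estimates for an Arbitrary Ideal Class}\label{s3}
This section is devoted to the following two bounds.

\begin{prop}\label{burgess}
Let $Q\le D^{1/8}$ and $1\le X\lesssim DQ$. Then
\begin{align}
X^{-1/2}|S_c(X)|&\lesssim D^{-1/64}Q^{1/2}\qquad(c\in\Cl_E),\label{point}\\
X^{-1}\sum_{c\in\Cl_E}|S_c(X)|^2&\lesssim D^{3/8}Q^{5/4}.\label{mean}
\end{align}
\end{prop}

\subsection{Structure of the Sums}
Write $\fm=\fm_c$, $\fg=\fd+\fm$ and $\fd_1=\fd\fg^{-1}$. Put
\[
a=N\fm,\quad g=N\fg\le a,\quad q_1=N\fd_1\asymp D/g,\quad P=\sqrt{X/a}.
\]
We may assume $P\gg1$, since otherwise $S_c(X)$ is empty. Let $\fq_1=\fd_1\cap F$, and let $J$ be the Jacobi symbol on $\OO_E/\fd_1=\OO_F/\fq_1$. As $\psi$ restricts to $\eta$, the $\fd_1$-component of $\psi_f$ is $J$.

Choose $\xi\in\fm^{-1}$ with $\xi\fm$ prime to $\fd\fc$, and apply \eqref{psi} to $\alpha/\xi$. Adding an element of $\ff$ to $\alpha$ does not change $\alpha/\xi$ modulo $\fg\fc$. We select balanced generators by a smooth partition of unity for the action of $\OO_F^\times$. Then $S_c(X)$ takes the form
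\begin{equation}\label{S}
S=\sum_{\alpha\in\mathcal S}J(\alpha)\varphi(\alpha)\Omega(\alpha)
\end{equation}
with $\mathcal S=\fm^{-1}\setminus F$. Here $|\varphi|\le1$, and $\varphi$ is invariant under translation by $\ff$. The smooth function $\Omega$ is supported in $\|\alpha\|^d\ll P$, and its derivatives of order $j$ are $O_j((K/P^{1/d})^j)$.

\subsection{Shifting the Variable}
In this subsection $S$ is any sum \eqref{S} with these properties. We allow any $\fd_1\mid\fd$, any integral $\fm$ prime to $\fd_1$, and any $\mathcal S\subseteq\fm^{-1}$ stable under translation by $\OO_F$. We assume that $1\ll P\le D$, that $\ff$ is prime to $\fd$, and that $Q=K^dN_F\ff\le D^{1/4}$. Let $\mathcal A$ be the set of $\alpha\in\mathcal S$ with $\|\alpha\|^d\ll P$, for a sufficiently large implied constant.

\begin{lemma}\label{shift}
Let $T,U\ge1$ satisfy $TUQ\ll P$. Let $\mathcal T\subset\OO_F$ be a nonempty set of elements $t$ prime to $\fd$ with $\|t\|^d\ll T$. There is a function $B\ge0$ on $\OO_E/\fd_1$, depending only on $\fd_1,\ff,U$, such that
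\[
S\ll\frac1{U|\mathcal T|}\sum_{\alpha\in\mathcal A}\sum_{t\in\mathcal T}B(\alpha/t),\qquad
\sum_zB(z)^{2r}\lesssim_r q_1U^r+q_1^{1/2}U^{2r}\quad(r=1,2,\dots).
\]
\end{lemma}
\begin{proof}
Let $Y^d=UN_F\ff$ and $\mathcal U=\{u\in\ff:\|u\|\le Y\}$, so that $|\mathcal U|\asymp U$. Replace $\alpha$ by $\alpha+tu$ and average over $\mathcal T\times\mathcal U$. The factor $\varphi$ is unchanged. The function $x\mapsto\Omega(\alpha+tYx)$ on $\mathbb R^d$ has bounded derivatives. On $[-1,1]^d$ it therefore equals a Fourier series of period $4$ with coefficients $O((1+|v|)^{-d-1})$, uniformly in $\alpha$ and $t$. The first bound follows with
\[
B(z)=\sum_{v\in\mathbb Z^d}(1+|v|)^{-d-1}\Big|\sum_{u\in\mathcal U}J(z+u)e^{2\pi i\,v\cdot u/(4Y)}\Big|.
\]
Minkowski's inequality gives
\[
\sum_zB(z)^{2r}\ll\sum_{u_1,\dots,u_{2r}\in\mathcal U}\Big|\sum_z\prod_jJ(z+u_j)\Big|.
\]
There are $O(U^r)$ tuples in which every entry is repeated. In any other tuple we may suppose that $u_1$ occurs only once. Weil's bound, applied at each prime of $\fq_1$, shows that the inner sum is then $\lesssim q_1^{1/2}\prod_{j>1}N_F(\fq_1+(u_j-u_1))$. For $\fb\mid\fq_1$, the number of $u\in\mathcal U\setminus\{u_1\}$ with $u-u_1\in\fb$ is $O(U/N_F\fb)$. So each of the sums over $u_j$ is $\lesssim U$.
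\end{proof}

When $T\ge D^{1/100}$, we take for $\mathcal T$ one balanced generator of each principal prime of $F$ that is prime to $\fd$ and has norm in $[T,2T]$. Then $|\mathcal T|\asymp T/\log T$. With $U=D^{1/8}$ and $r=4$, H\"older's inequality gives
\begin{equation}\label{holder}
S\lesssim T^{-1}(|\mathcal A|T)^{3/4}\big(q_1^{1/2}\mathcal N\big)^{1/8},
\end{equation}
where $\mathcal N$ counts the $(\alpha,\alpha',t,t')\in\mathcal A^2\times\mathcal T^2$ with $\alpha t'-\alpha't\in\fd_1\fm^{-1}$.

\begin{lemma}\label{line}
Let $\mathcal S$ be a coset of a fractional ideal $\fe\supseteq\OO_F$ of $F$ with $N_F\fe\asymp1$. If $P^2\ll q_1D^{1/8}Q$, then $S\lesssim P\,(D^{5/8}Q/P^2)^{1/8}$.
\end{lemma}
\begin{proof}
Since $|\mathcal A|\ll P$, we may assume $P^2\ge D^{5/8}Q$. Take $T=P/(D^{1/8}Q)\ge D^{1/16}$, so that $PT\ll q_1$. Fix $t,t'$. The difference of two solutions $(\alpha,\alpha')$ is a pair $(x,x')\in\fe^2$ with $\|x\|^d,\|x'\|^d\ll P$ and $xt'-x't\in\fq_1\fe$. The last expression takes $O(1)$ values. Given its value, $x$ determines $x'$, and if $t\ne t'$ then $x$ is determined modulo $t\fe$. Hence $\mathcal N\ll TP+T^2(P/T)$, and \eqref{holder} gives the result.
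\end{proof}

This also yields the effective bound
\begin{equation}\label{sub}
L(1/2+iy,\eta)\lesssim D^{13/64}(1+|y|)^{d/4}\qquad\big((1+|y|)^d\le D^{1/5}\big).
\end{equation}
Indeed, split the approximate functional equation dyadically and by ideal classes of $F$. Each piece is $P^{-1/2}$ times a sum as in Lemma \ref{line}, with $\mathcal S=\fe$, $q_1\asymp D$, $\ff=8\OO_F$, $K=1+|y|$ and $P^2\lesssim DK^d$.

\subsection{Proof of Proposition \ref{burgess}}
We return to $\mathcal S=\fm^{-1}\setminus F$. Put $R=X/D\lesssim Q$ and $V=R\sqrt D$. By Lemma \ref{lattice}, $|\mathcal A|\ll V$, so trivially $X^{-1/2}S\ll\sqrt R$.

\subsubsection{The bound \eqref{point} for $a<D^{1/4}$}
The set $\mathcal A$ meets $O(V/P)$ cosets of $\fm^{-1}\cap F$. Lemma \ref{line} applies to each, because $P^2\lesssim DQ/g\asymp q_1Q$. As $P^2\ge D^{3/4}R$, we obtain
\[
X^{-1/2}S\lesssim\sqrt R\,\Big(\frac{Q}{D^{1/8}R}\Big)^{1/8}\lesssim D^{-1/64}Q^{1/2}.
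\]

\subsubsection{The bound \eqref{point} for $a\ge D^{1/4}$}
By the trivial bound we may assume $R\ge QD^{-1/32}$. Take $U=D^{1/8}$ and $T=D^{1/8}\sqrt R/Q\ge D^{3/64}$. Then $TUQ=D^{1/4}\sqrt R\ll P$.

We first show that $N\beta\gg D/g^2$ for every nonzero $\beta\in\fd_1\fm^{-1}$. Choose $\theta=-\overline\theta$ with $\theta\OO_E=\fd\fb^{-1}$, where $\fb$ is integral of bounded norm. Choose a nonzero $x\in\fg\cap F$ with $|N_Fx|\ll g$. Then $x\beta/\theta$ lies in $\fm^{-1}$, so its norm is at least $1$. This is the claimed bound.

By Lemma \ref{lattice}, the number of $\beta\in\fd_1\fm^{-1}$ with $\|\beta\|^d\ll Z$ is therefore
\[
\ll1+\frac{Zg}{\sqrt D}\Big(1+\frac{Za}D\Big)\ll1+\frac ZP\sqrt{gR}\qquad(Z\le PT).
\]
Here we used $g\le a$ and $PTa/D\ll R/(QD^{1/8})\ll1$.

It follows that the terms with $t=t'$ contribute $O(TV(1+\sqrt{gR}))$ to $\mathcal N$. If $t\ne t'$, there are $O(1+T\sqrt{gR})$ possible values of $\alpha t'-\alpha't$, and each determines $\alpha$ modulo $t\fm^{-1}$. By Lemma \ref{lattice} this leaves $O(P/T+V/T^2)$ choices of $\alpha$. That number is $O(V/T^2)$, since $V/P=\sqrt{aR}\ge T$. Thus $\mathcal N\ll TV(1+\sqrt{gR})$. As $q_1\asymp D/g$, \eqref{holder} gives
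\[
X^{-1/2}S\lesssim\sqrt R\,\Big(\frac{1+\sqrt R}{RT}\Big)^{1/8}
=R^{5/16}(1+\sqrt R)^{1/8}Q^{1/8}D^{-1/64}\lesssim D^{-1/64}Q^{1/2}.
\]

\subsubsection{The bound \eqref{mean}}
It suffices to treat the classes with a given $\fg$ and with $N\fm_c\in[a,2a)$. Take $\mathcal T=\{1\}$ and $U=D^{1/4}\sqrt R/Q\lesssim D^{1/4}$. If $U<1$, the trivial bound gives $|\Cl_E|R\lesssim Q^2$, which is acceptable. Otherwise we apply Lemma \ref{shift}, with the same $B$ for all these classes. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{ms}
X^{-1}\sum_c|S_c(X)|^2\ll\frac{V}{XU^2}\Big(\mathcal N'\sum_zB(z)^4\Big)^{1/2}\lesssim\frac{\sqrt{\mathcal N'}}U .
\end{equation}
Here $\mathcal N'$ counts the $(\fm,\alpha,\fm',\alpha')$ with $\alpha\equiv\alpha'\pmod{\fd_1}$. The ideals $\fm,\fm'$ are representatives of our classes, and $\alpha,\alpha'$ lie in the corresponding sets $\mathcal A$.

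There are $\lesssim a/g$ choices of $\fm$ and of its divisor $\fb=\fm+\fm'$. Fix them and put $b=N\fb$. Note that $1$ has least norm in $\fb^{-1}=\fm^{-1}\cap\fm'^{-1}$.
\begin{itemize}
\item Suppose $\alpha=\alpha'$. There are $\lesssim a/b$ choices of $\fm'$, and $O(P^2b/\sqrt D)$ choices of $\alpha\in\fb^{-1}\setminus F$.
\item Suppose $\alpha\ne\alpha'$. The ideal $(\alpha-\alpha')\fm\fm'(\fb\fd_1)^{-1}$ is integral of norm $O(Rag/b)$. It determines the class of $\fm'$, hence $\fm'$ itself, and hence $\alpha-\alpha'$ up to $\lesssim1$ units. The difference $\alpha-\alpha'$ determines $\alpha$ modulo $\fb^{-1}$, which leaves $O(P+P^2b/\sqrt D)$ choices.
\end{itemize}
Since $a\ll\sqrt D$, $aP^2=DR$ and $R\lesssim D^{1/8}$, we find
\[
\mathcal N'\lesssim(1+R)\frac{a^2P^2}{\sqrt D}+Ra^2P\ll DR+D^{5/4}R^{3/2}.
\]
So \eqref{ms} is $\lesssim Q(D^{1/4}+D^{3/8}R^{1/4})$, which proves \eqref{mean}.\qed

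\section{Estimates for Ambiguous Classes}\label{s4}
Call a class \emph{ambiguous} if it contains an ideal equal to its conjugate. For such a class the sum can be expressed through pairs of Hecke $L$-functions over $F$. For the trivial class this is a counterpart of the dual side in \cite{Yan26a}. Let $\kappa\geq0$ be such that
\begin{equation}\label{weyl}
L(1/2,\omega)\ll C(\omega)^{\kappa+\eps}
\end{equation}
for every unitary Hecke character $\omega$ of $F$ whose conductor divides $2$ times an odd squarefree ideal. Here $C(\omega)$ is the analytic conductor. Balkanova--Frolenkov--Wu \cite[Theorem 1.1]{BFW} prove \eqref{weyl} with $\kappa=1/6$ for all cube-free conductors. So we may take $\kappa=1/6$ under \eqref{star}.

\begin{prop}\label{amb}
Suppose that $\fc$ is odd, $\ff$ is squarefree, $Q\le D^{1/8}$ and $X\lesssim DQ$. Let $c$ be ambiguous. Let $S_c^*(X)$ be the sum \eqref{Sc} taken instead over all $\fn\in c$ with $\fn\ne\overline\fn$. Then
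\[
X^{-1/2}S_c^*(X)\lesssim D^{\kappa-1/4}Q^{1/2+2\kappa}.
\]
If $c$ is trivial in $\Cl$, the exponent of $Q$ may be lowered to $1/2+\kappa$.
\end{prop}
\begin{proof}
\emph{Coordinates.} Choose $\theta=-\overline\theta$ with $\theta\OO_E=\fd\fa$, and a representative $\fm=\fg\fb$ of $c$. Here $\fg\mid\fd$, and $\fa,\fb$ are ideals of $F$ prime to $2\ff\fd$. If $c$ is trivial in $\Cl$ we take $\fg=\OO_E$. Otherwise $\fg\ne\OO_E,\fd$. Put
\[
\fq_1=\fd\fg^{-1}\cap F,\quad\fq_2=\fg\cap F,\quad q_j=N_F\fq_j,\quad \fx_1=(2\fb)^{-1},\quad\fx_2=(2\fa\fb\fq_2)^{-1}.
\]
Then $q_1q_2=D$, and $\fm^{-1}$ lies between $\fx_1+\fx_2\theta$ and twice that lattice. Write $\alpha=x_1+x_2\theta$. The ideal $\alpha\fm$ differs from its conjugate exactly when $x_1x_2\ne0$.

At a prime above $\fq_j$, the image of $\alpha$ in $\fm^{-1}/\fd\fm^{-1}$ depends only on $x_j$. Hence
\[
\mathbf 1_{\fm^{-1}}(\alpha)\psi(\alpha\fm)=J_1(x_1)J_2(x_2)\varphi(x_1,x_2)\prod_i(\alpha_i/|\alpha_i|)^\ell .
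\]
Here $J_j$ is the Jacobi symbol on $\fx_j/\fq_j\fx_j\simeq\OO_F/\fq_j$. The function $\varphi$ is bounded by $1$ and depends only on the $x_j$ modulo $2\ff\fx_j$. Since $\eta$ is unramified at $2\ff$, it is invariant under simultaneous scaling by $(\OO_F/2\ff)^\times$.

\emph{Separation of variables.} Fix the part of each ideal $x_j\fx_j^{-1}$ supported at $2\ff$, and absorb it into $\fx_j$. There are $\lesssim1$ choices. Now $\varphi$ is a function of $x_1/x_2$ in a group identified with $(\OO_F/2\ff)^\times$. Select balanced $\alpha$ as before, fix the signs of the $\sigma_ix_j$, and localize each $|\sigma_ix_j|$ dyadically. This again gives $\lesssim1$ pieces. On each piece $N_F(x_j\fx_j^{-1})\asymp X_j$, where
\begin{equation}\label{Xj}
X_1\ll\sqrt{X/q_2},\qquad X_2\ll\sqrt{X/q_1}.
\end{equation}

The cutoff functions have bounded derivatives in the variables $\log|\sigma_ix_j|$. A Fourier expansion therefore separates them into products $w_1(x_1)w_2(x_2)$ at bounded cost. Apart from $J_1J_2$, the remaining factor is $|N_Fx_1|^{-2i\Im s}$ times a bounded function of $x_1/x_2$, whose logarithmic derivatives of order $r$ are $O(K^r)$.

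After a cutoff, expand this function in the characters $\xi$ of $(\OO_F/2\ff)^\times\times(\mathbb R/A\mathbb Z)^d$, with $A$ a large constant. The coefficients $\gamma_\xi$ satisfy $\sum|\gamma_\xi|^2\ll1$. They are negligible outside the set $\Xi$ of characters with frequencies $\lesssim K$, and $|\Xi|\lesssim Q$. We are left with
\begin{equation}\label{sep}
\sum_{\xi\in\Xi}\gamma_\xi S_1(\xi)S_2(\overline\xi)\ll\max_{\xi\in\Xi}|S_1(\xi)|\Big(\sum_{\xi\in\Xi}|S_2(\overline\xi)|^2\Big)^{1/2}.
\end{equation}
Here $S_j(\xi)=\sum J_j(x)\xi(x)w_j(x)$, summed over $x\in\fx_j$ with $x\fx_j^{-1}$ prime to $2\ff$. The sum $S_1$ also carries the factor $|N_Fx|^{-2i\Im s}$.

\emph{The two factors.} Suppose $\fq_j\ne\OO_F$. Mellin inversion on the idele class group of $F$ writes $X_j^{-1/2}S_j(\xi)$ as an integral of values $L^{(2\ff)}(1/2,\omega)$. The characters $\omega$ have a prescribed restriction to the finite units, with conductor divisible by $\fq_j$ and dividing $2\ff\fq_j$. In particular, no pole occurs. The weight decays rapidly as the archimedean parameters of $\omega$ leave a unit ball centred at a point of size $\lesssim K$. The $\omega$ with parameters in any unit ball have bounded measure. Hence \eqref{weyl} gives
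\[
S_j(\xi)\lesssim X_j^{1/2}(q_jQ)^\kappa .
\]
If $c$ is nontrivial in $\Cl$, this applies to both factors, and \eqref{sep} is $\lesssim(X_1X_2Q)^{1/2}D^\kappa Q^{2\kappa}$.

If $\fq_2=\OO_F$, then $X_2\lesssim Q^{1/2}$. Majorize $\mathbf 1_\Xi$ by a function whose Fourier transform is supported in a $1/K$-neighbourhood of the identity. Then $\sum_\Xi|S_2|^2$ is $\lesssim Q$ times the number of pairs $x\equiv x'\pmod{\ff\fx_2}$ in the support of $w_2$ with $\|x'/x-1\|\ll1/K$. This number is $O(X_2(1+X_2/Q))$. So \eqref{sep} is $\lesssim(X_1X_2Q)^{1/2}(DQ)^\kappa$.

In both cases we conclude from \eqref{Xj}, which gives $X_1X_2\ll X/\sqrt D$.
\end{proof}

\section{Galois Orbits}\label{s5}
Identify $E$ with $\sigma_1(E)$. Let $\widetilde E,\widetilde F\subset\mathbb C$ be the Galois closures of $E$ and $F$, and let $E^*\subseteq\widetilde E$ be the reflex field of $\Phi$. By \eqref{psi}, $\psi$ takes values in $E^*\Qab$ on principal ideals. It takes the values $\pm1$ on ideals of $F$. We may therefore define the subgroup
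\[
H_0=\{[\fa]\in\Cl:\ \psi(\fa)\in E^*\Qab\}.
\]
For $\tau\in\Gal(\overline\Q/E^*\Qab)$ put $\psi^\tau(\fa)=\tau(\psi(\fa))$. Since $\tau$ fixes $\sqrt{N\fa}$, this amounts to conjugating the algebraic Hecke character $\psi N^{1/2}$.

\begin{prop}\label{orbit}
The characters $\psi^\tau$ are exactly the $\psi\rho$ with $\rho\in H_0^\perp$. Moreover:
\begin{enumerate}
\item[(a)] If $\Phi$ is regular, the index of $H_0\cap\Cl[2^{d+2}\ell]$ in $H_0$ divides $2^dd!$.
\item[(b)] If $\ell=1$ and a prime $p\nmid2\,d!\,D_F$ divides $D$ exactly once, then every class in $H_0$ is ambiguous.
\end{enumerate}
\end{prop}

\subsection{Two Algebraic Lemmas}
\begin{lemma}\label{regular}
If the $d$ fields $\sigma_i(E)\widetilde F$ are distinct, then $\Phi$ is regular. They are distinct whenever the part of $D$ prime to $2D_F$ is not a perfect power. The type $\Phi$ is also regular if it is nondegenerate and $d\le4$, or primitive and $d\le3$.
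\end{lemma}
\begin{proof}
The group $\Delta=\Gal(\widetilde E/\widetilde F)$ has order dividing $2^d$. It acts on $e_i$ through the quadratic character $\chi_i$ of $\sigma_i(E)\widetilde F/\widetilde F$. If these characters are distinct, then $\sum_{\tau\in\Delta}\chi_i(\tau)\tau e_\Phi=|\Delta|e_i$, so $\Phi$ is regular.

The relation $\chi_i=\chi_j$ is Galois invariant, so its equivalence classes have a common size $m$. Write $E=F(\sqrt x)$, and let $\mathfrak P$ be a prime of $\widetilde F$ above $p\nmid2D_F$. Then
\begin{equation}\label{vp}
v_p(D)=\#\{i:\ v_{\mathfrak P}(\sigma_ix)\text{ is odd}\},
\end{equation}
which is divisible by $m$. This proves the second assertion.

If $\Phi$ is nondegenerate, then $d$ of the conjugates of $e_\Phi$ form a nonsingular matrix with entries $\pm1$. Its determinant is divisible by $2^{d-1}$ and has absolute value at most $d^{d/2}$. For $d\le4$ it therefore divides $2^d$. Finally, primitive types are nondegenerate when $d\le3$ \cite{Rib80}.
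\end{proof}

The next lemma is a case of Schinzel's theorem on abelian binomials \cite{Sch77}.

\begin{lemma}\label{kummer}
Suppose that $y\ne0$ lies in an abelian extension of $E$ and that $y^r\in E$ for some $r\geq1$. Then $y^2$ is an element of $E$ times a root of unity.
\end{lemma}
\begin{proof}
We may assume that the extension contains $\mu_r$. Suppose that an automorphism $\tau$ over $E$ acts on $\mu_r$ as the $b$-th power. By commutativity, $\tau y/y^b$ is fixed by the whole Galois group. So $y^{b-1}\in E^\times\mu_r$. The greatest common divisor of $r$ and all these integers $b-1$ is $|\mu_r\cap E|\le2$.
\end{proof}

\subsection{Proof of Proposition \ref{orbit}}
The quotient $\psi^\tau/\psi$ is a character of $\Cl$. As $\tau$ fixes all roots of unity, $\tau\mapsto\psi^\tau/\psi$ is a homomorphism. The annihilator of its image is $H_0$, so the image is $H_0^\perp$.

Put $\mathcal L=\widetilde E\Qab$. Given $\fa$ with class in $H_0$, choose $r$ such that $\fa^r=\alpha\OO_E$ and $\psi_f(\alpha)=1$. Then $z=\psi(\fa)\in\mathcal L$ satisfies $z^{2r}=\alpha^{\ell e_\Phi}$, where we write $\alpha^{e_i}=\sigma_i\alpha/\overline{\sigma_i\alpha}$.

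(a) Fix a finite relation $2^de_1=\sum_\tau n_\tau\tau e_\Phi$, with $\tau\in\Gal(\mathcal L/\Q)$ and $n_\tau\in\mathbb Z$. Then
\[
y=\prod_\tau\tau(z)^{2n_\tau}\quad\text{satisfies}\quad y^r=(\alpha/\overline\alpha)^{2^d\ell}\in E .
\]
The map $\tau\mapsto\tau y/y$ is a character of $\Gal(\mathcal L/E\Qab)$, a group whose order divides $2^dd!$. This character depends multiplicatively on $\fa$. It is therefore trivial for $\fa$ in a subgroup of index dividing $2^dd!$. For such $\fa$ we have $y\in E\Qab$, and Lemma \ref{kummer} shows that $(\fa/\overline\fa)^{2^{d+1}\ell}$ is principal. Since $[\overline\fa]=[\fa]^{-1}$ in $\Cl$, this proves (a).

(b) By \eqref{vp} and transitivity, for each $j$ there is an element $\iota_j$ of an inertia group above $p$ in $\Gal(\mathcal L/\Q)$ that negates $e_j$ and fixes every other $e_i$. Take $\fa$ prime to $p$, and put $y=z/\iota_1z$. Then $y^{2r}=(\alpha/\overline\alpha)^2$. So $y$ is a unit at $p$, and $\tau y/y$ is a root of unity for every $\tau\in\Gal(\mathcal L/E)$.

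We claim that these roots of unity have $p$-power order. The group $\Gal(\mathcal L/E)$ is generated by $\iota_2,\dots,\iota_d$ and by its elements that stabilize $\Phi$, so it suffices to check these.
\begin{itemize}
\item The root of unity $\iota_jy/y$ is congruent to $1$ modulo a prime above $p$.
\item Suppose that $\tau$ fixes $E$ and stabilizes $\Phi$. Then $\tau z=\zeta z$ for a root of unity $\zeta$. Since $\tau$ fixes $e_1$, it commutes with $\iota_1$ on $\widetilde E$, and hence on $\mathcal L$. Thus $\tau y/y=\zeta/\iota_1\zeta$. This has $p$-power order, because $\iota_1$ fixes the roots of unity of order prime to $p$.
\end{itemize}
Hence $\gamma=y^{p^u}\in E$ for some $u$. This element generates $(\fa/\overline\fa)^{p^u}$ and satisfies $\gamma\overline\gamma=1$. By Hilbert's Theorem 90, $\gamma=\beta/\overline\beta$, and then $\beta^{-1}\fa^{p^u}$ equals its conjugate. Finally, $\Phi$ is regular by Lemma \ref{regular}, so (a) shows that $p\nmid|H_0|$. Therefore $[\fa]$ is ambiguous.\qed

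\subsection{Conjugation and the Order of Vanishing}
We use three known results.
\begin{itemize}
\item The critical values of Galois conjugate algebraic Hecke characters of a CM field vanish simultaneously \cite{Bla86}.
\item If a cuspidal representation of $\mathrm{PGL}_2/F$ has a quadratic twist with root number $1$, then it has one with nonzero central value \cite[Theorem B]{FH95}.
\item Let $\Pi$ be a cuspidal representation of $\mathrm{GL}_2/F$ of parallel weight $2$. Let $\lambda$ be a finite order Hecke character of $E$ with $\omega_\Pi\lambda|_{\mathbb A_F^\times}=1$, such that $L(s,\Pi_E\otimes\lambda)$ has root number $-1$. Then $L'(1/2,\Pi_E\otimes\lambda)\ne0$ if and only if the $\lambda$-component of the CM points on the associated abelian variety is non-torsion \cite[Theorem 1.2]{YZZ13}. This condition is invariant under Galois conjugation of $(\Pi,\lambda)$.
\end{itemize}
We write $\pi(\psi)$ for the automorphic induction of $\psi$ to $\mathrm{GL}_2/F$.

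\begin{lemma}\label{conj}
If $L(1/2,\psi)\ne0$, then $L(1/2,\psi^\tau)\ne0$. If $\ell=1$ and $L(s,\psi)$ has a simple zero at $1/2$, then so does $L(s,\psi^\tau)$.
\end{lemma}
\begin{proof}
The first assertion is the first result above. For the second, take a quadratic character of $F$ that is trivial at the finite places where $\pi(\psi)$ ramifies and is nontrivial at exactly one real place. Twisting by it changes the root number to $1$. So there is a quadratic character $\nu$ with $L(1/2,\widetilde\nu\psi)\ne0$, where $\widetilde\nu=\nu\circ N_{E/F}$. In particular $\widetilde\nu\neq1$.

By Tate's lifting theorem, the projective representation with image $(\mathbb Z/2)^2$ defined by $\eta$ and $\nu$ lifts to an Artin representation. Its restriction to $E$ is the sum of a finite order character $\lambda$ and its conjugate under $\Gal(E/F)$, whose ratio is $\widetilde\nu$. Put $\Pi=\pi(\psi\lambda^{-1})$. Then $\omega_\Pi\lambda|_{\mathbb A_F^\times}=1$, and
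\[
L(s,\Pi_E\otimes\lambda)=L(s,\psi)L(s,\widetilde\nu\psi)
\]
has a simple zero at $1/2$. By the third result, so does $L(s,\psi^\tau)L(s,\widetilde\nu\psi^\tau)$. The second factor is nonzero at $1/2$ by the first result.
\end{proof}

\section{The First Moment and Nonvanishing}\label{s6}
\subsection{Proof of Theorem \ref{A}}
The ideals $\fb\OO_E$ with $\fb\subseteq\OO_F$ have trivial class in $\Cl$. Their total contribution to $\sum_cI_c(s)$ is
\[
\frac1{2\pi i}\int_{(2)}\frac{G(s+u)}{G(s)}L^{(\ff)}(1+2s+2u,\eta)e^{u^2}\frac{du}u .
\]
Move the contour to $\Re(s+u)=-1/4$, where the part $|u|\ge\log D$ is negligible. By \eqref{sub} we obtain
\begin{equation}\label{main}
L^{(\ff)}(1+2s,\eta)+O\big((DQ)^{-\Re s+\eps}D^{-3/64}\big).
\end{equation}
Together with the same term at $-s$, this produces $\mathcal M(s)$ in \eqref{afe}. The other axial ideals are bounded by Lemma \ref{axial}, and the non-axial ideals by \eqref{point}. This proves (i), with an effective constant.

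Now assume \eqref{star}. By \eqref{weyl}, we may replace $D^{-3/64}$ by $D^{-1/12}$ in \eqref{main}. An ideal that equals its conjugate and is prime to the conductor has the form $\fb\OO_E$. So Proposition \ref{amb} bounds all the remaining terms, and (ii) follows.\qed

\medskip
There are $\lesssim1$ ambiguous classes. The same argument therefore gives
\begin{equation}\label{ambmoment}
\mathcal E_H(s)\ll(DQ)^{2\delta+\eps}D^{-1/12}Q^{5/6}
\end{equation}
whenever \eqref{star} holds and $H$ consists of ambiguous classes.

\subsection{The Size of the Main Term}
\begin{lemma}\label{size}
Let $j=(1-W)/2$ and $N_F\ff\le D$. Then $\mathcal M^{(j)}(0)\gg D^{-\eps}$. The constant is effective if $E$ has no imaginary quadratic subfield.
\end{lemma}
\begin{proof}
The Brauer--Siegel theorem gives $L^{(\ff)}(1,\eta)\gg D^{-\eps}$. By Stark \cite{Sta74}, an exceptional zero of $\zeta_E$ comes from a quadratic subfield. The bound is thus effective when all such subfields lie in $F$. This settles the case $W=1$.

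If $W=-1$, then
\[
\mathcal M'(0)=2L^{(\ff)}(1,\eta)\Big(\frac{G'}G(0)+2\frac{(L^{(\ff)})'}{L^{(\ff)}}(1,\eta)\Big).
\]
We have $G'/G(0)\ge\log(DN_F\ff)-O(1)$. Removing the Euler factors at $\ff$ lowers the bracket by at most $\frac23\log N_F\ff$. So the bracket is at least $2\Lambda'/\Lambda(1)-O(1)$, where $\Lambda$ is the completed $L$-function of $\eta$, including its conductor.

For real $x\ge1$ we have $\Lambda'/\Lambda(x)=\sum_\varrho\Re(x-\varrho)^{-1}$, summed over the zeros. A pair $\varrho,1-\overline\varrho$ with ordinate $\gamma$ contributes at least $1/(1+\gamma^2)$ at $x=1$, and at most $3/(1+\gamma^2)$ at $x=2$. Hence
\[
\frac{\Lambda'}\Lambda(1)\ge\frac13\,\frac{\Lambda'}\Lambda(2)=\frac16\log D+O(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}}
Take $H=H_0\cdot\Cl[2]$, which contains $\fw$. The ambiguous class number formula gives $|\Cl[2]|\lesssim1$. By Proposition \ref{orbit}(a),
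\[
|H|\ll|\Cl[2]|^{d+3}\,|\Cl[\ell]|\lesssim|\Cl[\ell]|,
\]
and the exponent of $H$ is at most $2^{2d+2}d!\gcd(\ell,h)$.

Apply Theorem \ref{A}(i) on the disc $|s|\le\delta$, with $\delta$ small in terms of $d$, $m$ and $\eps$ (take $m=1$ for Theorem \ref{B}). It gives $\mathcal E_H(s)\ll D^{-\eps'}$ for some $\eps'>0$. By Cauchy's formula and Lemma \ref{size},
\[
\sum_{\rho\in H^\perp}L^{(j)}(1/2,\psi\rho)\ne0,\qquad j=(1-W)/2,
\]
for large $D$. Every character in this sum has root number $W$, and is a conjugate $\psi^\tau$ because $H^\perp\subseteq H_0^\perp$. So the $L$-function of some conjugate of $\psi$ vanishes to order exactly $j$. Lemma \ref{conj}, applied to that conjugate and to $\tau^{-1}$, gives the same for $\psi$.

For the last assertion of Theorem \ref{B}, take $H=H_0$. Proposition \ref{orbit}(b) allows us to use \eqref{ambmoment}, which saves a power of $D$ when $N_F\ff\le D^{1/10-\eps}$.\qed

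\subsection{Proof of Theorem \ref{D}}
Apply Parseval's identity to the two halves of \eqref{afe}. The axial parts contribute $\lesssim\sum_cN\fm_c^{-1}\lesssim1$ by Lemma \ref{axial}, and the rest is bounded by \eqref{mean}. Thus
\[
\frac1h\sum_{\rho\in\widehat\Cl}|L(1/2+s,\psi\rho)|^2\ll(DQ)^{4\delta+\eps}D^{3/8}Q^{5/4}.
\]
Cauchy's formula on a small circle gives $\sum_\rho|L^{(j)}(1/2,\psi\rho)|^2\lesssim hD^{3/8}Q_0^{5/4}$. Theorem \ref{A} with $H=\{1,\fw\}$ and Lemma \ref{size} give $\sum_\rho|L^{(j)}(1/2,\psi\rho)|\gg hD^{-\eps}$. Since $h\gg D^{1/2-\eps}$, the Cauchy--Schwarz inequality completes the proof.\qed

\subsection{Proof of Theorem \ref{E}}
Let $v$ be a ramified prime of norm $\equiv3\pmod4$. Then $\psi_v(-1)=\eta_v(-1)=-1$. So $\psi_v$ does not factor through the norm, and $\pi(\psi)_v$ is supercuspidal. Under either hypothesis, therefore, $\pi(\psi)$ occurs on a Shimura curve. It defines an abelian variety $A_0/F$ with real multiplication by its Hecke field.

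An automorphism fixes $\pi(\psi)$ exactly when it sends $\psi N^{1/2}$ to itself or to its complex conjugate. The Hecke field is thus the maximal real subfield $\mathcal K^+$. Comparing Galois representations, we see that $A_{0,E}$ is isogenous to $A_\psi$, and that $A_0$ is isogenous to its twist by $\eta$.

We now use the Gross--Zagier--Kolyvagin theorem for such varieties \cite{YZZ13}, \cite[Theorem 3.2]{Nek07}. It states that if $L(s,\pi(\psi))$ vanishes to order $j\le1$ at $1/2$, then $A_0(F)\otimes\Q$ has dimension $j$ over $\mathcal K^+$ and the Tate--Shafarevich group of $A_0/F$ is finite. The auxiliary CM extension in \cite{Nek07} must differ from $E$, and \cite[Theorem B]{FH95} supplies infinitely many choices. The theorem applies by Theorem \ref{B}. Since $\mathrm{Res}_{E/F}A_\psi$ is isogenous to $A_0^2$, the result follows.\qed

\begin{thebibliography}{KMY11}
\bibitem[AS25]{AS25} A. Alsetri and X. Shao, \emph{Burgess-type character sum estimates over generalized arithmetic progressions of rank $2$}, arXiv:2509.07765.
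\bibitem[BD20]{BD20} A. Burungale and D. Disegni, \emph{On the non-vanishing of $p$-adic heights on CM abelian varieties, and the arithmetic of Katz $p$-adic $L$-functions}, Ann. Inst. Fourier 70 (2020).
\bibitem[BDP12]{BDP12} M. Bertolini, H. Darmon and K. Prasanna, \emph{$p$-adic Rankin $L$-series and rational points on CM elliptic curves}, Pacific J. Math. 260 (2012).
\bibitem[BFW]{BFW} O. Balkanova, D. Frolenkov and H. Wu, \emph{On Weyl's subconvex bound for cube-free Hecke characters: totally real case}, arXiv:2108.12283.
\bibitem[Bla86]{Bla86} D. Blasius, \emph{On the critical values of Hecke $L$-series}, Ann. of Math. 124 (1986).
\bibitem[Cha08]{Cha08} M.-C. Chang, \emph{On a question of Davenport and Lewis and new character sum bounds in finite fields}, Duke Math. J. 145 (2008).
\bibitem[DW88]{DW88} B. Datskovsky and D. Wright, \emph{Density of discriminants of cubic extensions}, J. Reine Angew. Math. 386 (1988).
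\bibitem[EV07]{EV07} J. Ellenberg and A. Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007).
\bibitem[FH95]{FH95} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. 142 (1995).
\bibitem[Gro80]{Gro80} B. Gross, \emph{Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math. 776, Springer, 1980.
\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[KMY11]{KMY11} B. D. Kim, R. Masri and T. Yang, \emph{Nonvanishing of Hecke $L$-functions and the Bloch--Kato conjecture}, Math. Ann. 349 (2011).
\bibitem[LX04]{LX04} C. Liu and L. Xu, \emph{The vanishing order of certain Hecke $L$-functions of imaginary quadratic fields}, J. Number Theory 108 (2004).
\bibitem[MiY00]{MiY00} S. D. Miller and T. Yang, \emph{Non-vanishing of the central derivative of canonical Hecke $L$-functions}, Math. Res. Lett. 7 (2000).
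\bibitem[MR82]{MR82} H. Montgomery and D. Rohrlich, \emph{On the $L$-functions of canonical Hecke characters of imaginary quadratic fields. II}, Duke Math. J. 49 (1982).
\bibitem[MY11]{MY11} R. Masri and T. Yang, \emph{Nonvanishing of Hecke $L$-functions for CM fields and ranks of abelian varieties}, Geom. Funct. Anal. 21 (2011).
\bibitem[Nek07]{Nek07} J. Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, in London Math. Soc. Lecture Note Ser. 320, 2007.
\bibitem[Rib80]{Rib80} K. Ribet, \emph{Division fields of abelian varieties with complex multiplication}, M\'em. Soc. Math. France 2 (1980).
\bibitem[Roh80a]{Roh80a} D. Rohrlich, \emph{On the $L$-functions of canonical Hecke characters of imaginary quadratic fields}, Duke Math. J. 47 (1980).
\bibitem[Roh80b]{Roh80b} D. Rohrlich, \emph{Galois conjugacy of unramified twists of Hecke characters}, Duke Math. J. 47 (1980).
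\bibitem[Roh82]{Roh82} D. Rohrlich, \emph{Root numbers of Hecke $L$-functions of CM fields}, Amer. J. Math. 104 (1982).
\bibitem[Sch77]{Sch77} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. 32 (1977).
\bibitem[Sta74]{Sta74} H. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974).
\bibitem[Tem10]{Tem10} N. Templier, \emph{On asymptotic values of canonical quadratic $L$-functions}, Int. J. Number Theory 6 (2010).
\bibitem[Tsi12]{Tsi12} J. Tsimerman, \emph{Brauer--Siegel for arithmetic tori and lower bounds for Galois orbits of special points}, J. Amer. Math. Soc. 25 (2012).
\bibitem[Yan26]{Yan26a} L. Yang, \emph{Fourier spectral reciprocity and canonical Hecke $L$-functions}, arXiv:2608.23886.
\bibitem[YZZ13]{YZZ13} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies 184, 2013.
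\end{thebibliography}
\end{document}
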